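# Transition Functions of the Rational qKZ Equation without Multidimensional Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov and Varchenko proved that the solutions of the rational qKZ equation in a tensor product of $\mathfrak{sl}_2$ Verma modules are parametrized by a tensor product of $U_q(\mathfrak{sl}_2)$ Verma modules, and that the transition functions between asymptotic solutions are trigonometric $R$-matrices. We give a short proof of this theorem. The asymptotic solutions come from the contraction principle, applied to an ordinary differential equation in a parameter of the qKZ equation. The transition functions are determined by one $2\times2$ example and the Yang–Baxter equation.

## 1. Introduction

In this paper we give a new proof of the theorem of Tarasov and Varchenko [TV1] on the monodromy of the rational quantized Knizhnik–Zamolodchikov (qKZ) equation for $\mathfrak{sl}_2$. The unknown is a function $\Psi(z_1,\dots,z_n)$ with values in a product $V_1\otimes\dots\otimes V_n$ of Verma modules. It is required that

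$$\Psi(z_1,\dots,z_m+p,\dots,z_n)=K_m\,\Psi(z_1,\dots,z_n),\qquad m=1,\dots,n,$$

where

$$K_m=R_{m,m-1}(z_m-z_{m-1}+p)\cdots R_{m,1}(z_m-z_1+p)\;\kappa^{N_m}\;R_{m,n}(z_m-z_n)\cdots R_{m,m+1}(z_m-z_{m+1}).$$

Here $R_{ij}$ are the rational $R$-matrices, which come from the Yangian, and $N_m$ is the degree in the $m$-th factor. The parameters are $p\ne0$ and $\kappa=e^\mu$, $0<\operatorname{Im}\mu<2\pi$. Equations of this kind originate in [S] and [FR].

Let $q=e^{\pi i/p}$, and let $V^q_m$ be the $U_q(\mathfrak{sl}_2)$ Verma module corresponding to $V_m$. Write $\mathbb S$ for the space of solutions and $\mathbb F$ for the field of $p$-periodic functions. The theorem attaches to each permutation $\tau$ an isomorphism

$$C_\tau:\ V^q_1\otimes\dots\otimes V^q_n\otimes\mathbb F\ \to\ \mathbb S .$$

It sends the monomial basis to asymptotic solutions in the zone $\operatorname{Re}(z_{\tau_1}/p)\gg\dots\gg\operatorname{Re}(z_{\tau_n}/p)$. For adjacent zones, $C_\tau^{-1}C_{\tau'}$ is a trigonometric $R$-matrix, which comes from the quantum loop algebra. This is a difference counterpart of the Kohno–Drinfeld theorem [K], [D].

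The proof in [TV1] is geometric. It represents the solutions by multidimensional Mellin–Barnes integrals and identifies two spaces of weight functions with the two tensor products. It then continues the integrals analytically, finds their asymptotics, and evaluates an integral of Selberg type. We know of no other proof for Verma modules. Gautam and Toledano Laredo [GT] proved an abelianized version for all semisimple Lie algebras. They also announced the nonabelian version for finite-dimensional modules and reported an independent announcement by Okounkov.

Our proof has three steps. First, the qKZ equation is compatible with a linear differential equation in $\mu$. Far out in a zone, the solutions of that equation can be told apart by their growth as $\operatorname{Re}\mu\to\pm\infty$, and this produces the asymptotic solutions. Second, the transition functions are periodic and independent of $\mu$, so all points but two can be sent to infinity. Third, we add a two-dimensional factor to the tensor product. Its transition function with a Verma module is computed by Cauchy's theorem. One entry of the Yang–Baxter equation then gives the relations that define the trigonometric $R$-matrix.

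Several of these ingredients are known. The differential equation is the trigonometric dynamical equation of [TV2], generalized in [TL]. The fixed point argument is the usual one for exponential dichotomies [C]. For multiplicative qKZ equations, the reduction to two points and the resulting Yang–Baxter equation go back to [FR]; see also [St]. Transition functions with a vector representation serve as $L$-operators in [EM]. The normalization (2.11) and the device of using both signs of $\operatorname{Re}\mu$ are taken from [TV1, Section 6]. What appears to be new is the construction of the asymptotic solutions from the dynamical equation, and the proof that results.

Theorem 3.6 is the theorem described in the introduction of [TV1]. It combines Theorems 4.22 and 6.4 and Corollary 5.25 of that paper, under weaker assumptions on $p$ and the highest weights. The further results of [TV1] on the integrals themselves are not reproved here: the integral representation, the determinant formulae, the quasiclassical limit, and the solutions for $\kappa=1$.

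Definitions and statements are collected in Sections 2 and 3. Section 4 treats the two-dimensional case. The proofs for the general case are in Section 5.

## 2. $R$-matrices and the qKZ connection

### *Highest weight modules*

The generators of $\mathfrak{sl}_2$ satisfy $[H,E]=E$, $[H,F]=-F$, $[E,F]=2H$. By a *module* we mean a Verma module with highest weight $\Lambda\in\mathbb C$, or the two-dimensional module, for which $\Lambda=1/2$. The highest weight vector is always denoted by $v$. The operator $N=\Lambda-H$ is the *degree*. On $F^rv$, the operators $N$ and $FE$ act as $r$ and $r(2\Lambda-r+1)$.

Fix modules $V_1,\dots,V_n$, $n\ge2$, and an integer $\ell\ge0$. Let $V$ be the subspace of degree $\ell$ in $V_1\otimes\dots\otimes V_n$. It has a finite basis

$$v_l=F^{l_1}v\otimes\dots\otimes F^{l_n}v,\qquad l_1+\dots+l_n=\ell .$$

Coordinates, matrix entries and diagonal operators refer to this basis. The letters $k,l$ are reserved for its labels. Subscripts on $E,F,H,N,R$ indicate tensor factors.

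### *The rational $R$-matrix*

We use the following standard facts [KRS], [T], [MV]. For modules $V_1,V_2$, the $R$-matrix $R(x)\in\operatorname{End}(V_1\otimes V_2)$ commutes with $\mathfrak{sl}_2$, fixes $v\otimes v$, and satisfies

$$R(x)\,(H\otimes F-F\otimes H+xF\otimes1)=(F\otimes H-H\otimes F+xF\otimes1)\,R(x).\tag{2.1}$$

In degrees at most $\ell$ it is rational in $x$, with poles among the points $\Lambda_1+\Lambda_2-s$, $s=0,\dots,\ell-1$. At infinity,

$$R(x)=1+\frac{\Omega}{x}+O(x^{-2}),\qquad \Omega=\Omega^0-E\otimes F-F\otimes E,\qquad \Omega^0=2\Lambda_1\Lambda_2-2H\otimes H.\tag{2.2}$$

If $V_1$ is two-dimensional, then

$$R(x)=1+\frac{\Omega}{x-\Lambda_2-1/2}.\tag{2.3}$$

The $R$-matrices satisfy $R_{12}(x)R_{21}(-x)=1$ and the Yang–Baxter equation.

### *The qKZ equation and the dynamical equation*

Fix $p\in\mathbb C\setminus\{0\}$ and use the coordinates $u_m=z_m/p$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. The qKZ equation becomes

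$$\Psi(u+e_m)=K_m(u)\,\Psi(u),\qquad m=1,\dots,n,\tag{2.4}$$

with $K_m$ as in the introduction. The Yang–Baxter equation implies that it is flat [FR]:

$$K_j(u+e_m)K_m(u)=K_m(u+e_j)K_j(u).\tag{2.5}$$

So for $\rho\in\mathbb Z^n_{\ge0}$ there is a well defined product $K_\rho(u)$ of the operators $K_m$ which transports solutions from $u$ to $u+\rho$.

The *dynamical equation* is

$$\partial_\mu\Psi=A(u,\mu)\Psi,\qquad A(u,\mu)=\sum_m u_mN_m+B(\mu),\tag{2.6}$$

where

$$pB(\mu)=\sum_{i<j}\frac{E_iF_j+\kappa F_iE_j}{1-\kappa}-\frac12\coth\frac\mu2\,\sum_mF_mE_m .$$

**(2.7) Lemma** [TV2]. *The operator $K_m(u)$ maps solutions of (2.6) at the point $u$ to solutions of (2.6) at the point $u+e_m$.*

A proof is included in Section 5.

### *The trigonometric $R$-matrix*

Put $q^y=e^{\pi iy/p}$ and $[y]=(q^y-q^{-y})/(q-q^{-1})$. Whenever $q$ is involved we assume that

$$s+1\notin p\mathbb Z,\qquad 2\Lambda_m-s\notin p\mathbb Z,\qquad s=0,\dots,\ell-1,\tag{2.8}$$

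where the second condition is imposed for the Verma factors.

The $q$-deformation of a module has a basis $F_q^rv$ with the same range of $r$, and

$$q^HF_q^rv=q^{\Lambda-r}F_q^rv,\qquad E_qF_q^rv=[r]\,[2\Lambda-r+1]\,F_q^{r-1}v .$$

Let $V^q$ be the subspace of degree $\ell$ in $V_1^q\otimes\dots\otimes V_n^q$, and $v^q_l$ its monomial basis.

For Verma modules, the *trigonometric $R$-matrix* $R^q(\zeta)\in\operatorname{End}(V_1^q\otimes V_2^q)$ is defined by $R^q(\zeta)\,v\otimes v=v\otimes v$ and

$$\begin{aligned}
R^q(\zeta)\,(F_q\otimes q^H+q^{-H}\otimes F_q)&=(F_q\otimes q^{-H}+q^H\otimes F_q)\,R^q(\zeta),\\
R^q(\zeta)\,(F_q\otimes q^{-H}+\zeta q^H\otimes F_q)&=(F_q\otimes q^H+\zeta q^{-H}\otimes F_q)\,R^q(\zeta).
\end{aligned}\tag{2.9}$$

These relations determine $R^q(\zeta)$ degree by degree for generic $\zeta$. Indeed, the images of the two operators in brackets on the left span every positive degree. This is clear for $\zeta=0$, and so it holds for generic $\zeta$. The inverse of $R^q_{12}(\zeta)$ satisfies the relations for $R^q_{21}(\zeta^{-1})$, so

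$$R^q_{21}(\zeta^{-1})=R^q_{12}(\zeta)^{-1}.\tag{2.10}$$

Identify a module with its $q$-deformation, in degrees at most $\ell$, by the linear map

$$F^rv\mapsto G_r\,F_q^rv,\qquad G_r=\prod_{s=0}^{r-1}\Gamma\Bigl(1+\frac{s-2\Lambda}p\Bigr)\,\Gamma\Bigl(1+\frac{s+1}p\Bigr).\tag{2.11}$$

By (2.8) the numbers $G_r$ are finite and nonzero. Let $G:V\to V^q$ be the tensor product of these maps. Write $Gv_l=G_l\,v_l^q$.

## 3. Asymptotic solutions and transition functions

Let $\Sigma$ be the strip $0<\operatorname{Im}\mu<2\pi$. The function

$$\sigma(\mu)=-2i\sinh(\mu/2)$$

has positive real part in $\Sigma$, and $\sigma(2\pi i-\mu)=\sigma(\mu)$. All complex powers below are principal. For a permutation $\tau$ put

$$g_\tau(u)=\min_{m}\operatorname{Re}\,(u_{\tau_m}-u_{\tau_{m+1}}).$$

To go to infinity in the *zone* $\tau$ means that $g_\tau(u)\to+\infty$, with no condition on $\operatorname{Im}u$. For $g_\tau(u)>0$ define the diagonal operator

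$$D_\tau(u,\mu)=e^{\mu\sum_mu_mN_m}\;\sigma(\mu)^{-\sum_mF_mE_m/p}\;\prod_{j<m}(u_{\tau_j}-u_{\tau_m})^{\Omega^0_{\tau_j\tau_m}/p}.\tag{3.1}$$

Note that $\partial_\mu\log D_\tau$ is the diagonal part of $A$.

**(3.2) Theorem.** *For every $\tau$ there is a unique meromorphic $\operatorname{End}V$-valued solution $\Psi_\tau(u,\mu)$ of (2.4) on $\mathbb C^n\times\Sigma$ with the following property. For $\mu$ in any compact subset of $\Sigma$ and $g_\tau(u)$ large, $Y_\tau=\Psi_\tau D_\tau^{-1}$ is holomorphic and*

$$Y_\tau(u,\mu)=1+O\bigl(1/g_\tau(u)\bigr)\tag{3.3}$$

*uniformly. The function $\Psi_\tau$ also solves (2.6). It is holomorphic and invertible outside the hyperplanes $z_i-z_j\in\Lambda_i+\Lambda_j-s+p\mathbb Z$, where $i\ne j$ and $0\le s<\ell$.*

Uniqueness is a consequence of the next lemma.

**(3.4) Lemma.** *Fix $\mu\in\Sigma$ with $\operatorname{Im}\mu\notin\pi\mathbb Q$. Let $\Psi,\Psi'$ be meromorphic $\operatorname{End}V$-valued solutions of (2.4). Let $\xi^s\in\mathbb R^n$ be a sequence with $g_\tau(\xi^s)\to+\infty$. Suppose that $\Psi D_\tau^{-1}$ and $\Psi'D_\tau^{-1}$ are holomorphic on the tubes $\max_m|\operatorname{Re}u_m-\xi^s_m|<1$ and tend to $1$ uniformly on them as $s\to\infty$. Then $\Psi=\Psi'$. The same holds if $V$ is replaced by a finite direct sum of homogeneous subspaces, repetitions being allowed.*

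By Theorem 3.2, a ratio $\Psi_{\tau'}^{-1}\Psi_\tau$ is $\mathbb Z^n$-periodic in $u$ and *does not depend on $\mu$*. For $n=2$ we denote the zones $\operatorname{Re}(u_1-u_2)\to\pm\infty$ by the subscripts $\pm$.

**(3.5) Theorem.** *Let $\tau'=\tau\cdot(m,m+1)$, $i=\tau_m$, $j=\tau_{m+1}$, and $i<j$. Then $\Psi_{\tau'}^{-1}\Psi_\tau$ equals the operator $\Psi_-^{-1}\Psi_+(u_i,u_j)$ of the product $V_i\otimes V_j$, acting in the factors $i,j$.*

Now set

$$C_\tau=\Psi_\tau\,G^{-1}:\ V^q\to V .$$

For a fixed $\mu$, let $\mathbb S$ be the space of meromorphic $V$-valued solutions of (2.4). Let $\mathbb F$ be the field of $\mathbb Z^n$-periodic meromorphic functions of $u$, and put $\zeta_m=e^{2\pi iu_m}$. Our main result is the following theorem of Tarasov and Varchenko.

**(3.6) Theorem.** *Let $V_1,\dots,V_n$ be Verma modules. Assume that $0<\operatorname{Im}\mu<2\pi$ and that (2.8) holds. Then for every permutation $\tau$:*

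*a) The map $C_\tau$ induces an isomorphism $V^q\otimes\mathbb F\to\mathbb S$.*

*b) The solutions $C_\tau v^q_l$ form an asymptotic basis in the zone $\tau$:*

$$\begin{aligned}
C_\tau v_l^q={}&G_l^{-1}\,\sigma(\mu)^{-\sum_m l_m(2\Lambda_m-l_m+1)/p}\,e^{\mu\sum_m l_mu_m}\\
&\times\prod_{j<m}(u_{\tau_j}-u_{\tau_m})^{2(l_{\tau_j}\Lambda_{\tau_m}+l_{\tau_m}\Lambda_{\tau_j}-l_{\tau_j}l_{\tau_m})/p}\,\bigl(v_l+O(1/g_\tau)\bigr).
\end{aligned}$$

*c) The transition functions are*

$$C_\tau^{-1}\,C_{\tau\cdot(m,m+1)}=R^q_{\tau_{m+1},\tau_m}\bigl(\zeta_{\tau_{m+1}}/\zeta_{\tau_m}\bigr).$$

Theorems 3.2, 3.5, 3.6 and Lemma 3.4 are proved in Section 5.

*Remark.* In [TV1] the step $p$ is negative, so the zone $\tau$ reads $\operatorname{Re}z_{\tau_1}\ll\dots\ll\operatorname{Re}z_{\tau_n}$. The source of $C_\tau$ is written there as $V^q_{\tau_1}\otimes\dots\otimes V^q_{\tau_n}$, which adds the flip of two factors to the formula in c). The leading terms of the hypergeometric solutions in [TV1] are those in b) times the constant $\ell!\,(2\pi i\,\Gamma(1+1/p))^\ell$. By Lemma 3.4 and analyticity in $\mu$, the two families of solutions differ only by this constant. We do not use this comparison.

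*Remark.* Equation (2.6) continues $C_\tau$ along any path in $\mathbb C\setminus2\pi i\mathbb Z$. Hence a) and c) hold for every $\kappa\ne0,1$.

## 4. The two-dimensional case

In this section $n=2$, the module $V_1$ is two-dimensional, and $V_2$ is a Verma module with highest weight $\Lambda$. The computation is a form of the classical connection formulae for Euler's integrals; cf. the $2\times2$ formulae in [RF] and [TV1, Section 6].

**(4.1) Proposition.** *Put $\eta=q\,\zeta_1/\zeta_2$. In the basis $v,F_qv$ of $V_1^q$, and in total degree at most $\ell$,*

$$C_-^{-1}C_+=\frac1{q^{-\Lambda}-\eta q^\Lambda}\begin{pmatrix}q^{-H}-\eta q^H&-q^{-1/2}(q-q^{-1})\,\eta F_q\\[2pt]-q^{1/2}(q-q^{-1})\,E_q&q^H-\eta q^{-H}\end{pmatrix},$$

*where the entries act in $V_2^q$.*

*Proof.* In degree zero both sides equal $1$, so it is enough to consider degree $\ell\ge1$. Neither side depends on $\mu$, and we take $\operatorname{Im}\mu\notin\pi\mathbb Q$. Put

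$$x=u_1-u_2,\qquad \alpha=\frac\ell p,\qquad \beta=\frac{2\Lambda-\ell+1}p,\qquad a=\ell\,Fv\otimes F^{\ell-1}v,\qquad b=v\otimes F^\ell v .$$

By (2.8), $\alpha$ and $\beta$ are not integers. We have $\Omega a=-\Omega b=p(\beta a-\alpha b)$ and $K_2(u+e_1)K_1(u)=\kappa^\ell$. By (2.3), a function $e^{\mu\ell u_2}\varphi(x)$ with $\varphi=\varphi_aa+\varphi_bb$ therefore solves (2.4) if and only if

$$\varphi(x+1)=\kappa^{N_1}\Bigl(\varphi(x)+\frac{\varphi_a(x)-\varphi_b(x)}{x-(\alpha+\beta)/2}\,(\beta a-\alpha b)\Bigr).\tag{4.2}$$

For the moment regard $\alpha,\beta$ as free parameters with negative real parts. Set

$$w(s)=\frac{\beta a}{1-e^{s-\mu}}-\frac{\alpha b}{1-e^s},$$

$$\begin{aligned}
I^a_\pm&=\int_{\mp t>0}e^{(\mu+t)x}\,\sigma(\mu+t)^{-\alpha}\,|2\sinh(t/2)|^{-\beta}\,w(\mu+t)\,dt,\\
I^b_\pm&=\int_{\mp t>0}e^{tx}\,|2\sinh(t/2)|^{-\alpha}\,\sigma(\mu-t)^{-\beta}\,w(t)\,dt .
\end{aligned}\tag{4.3}$$

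The integrals $I_+$ converge for $\operatorname{Re}x>-\operatorname{Re}(\alpha+\beta)/2$, and the integrals $I_-$ for $\operatorname{Re}x<1+\operatorname{Re}(\alpha+\beta)/2$.

Each of the four has the form $\varphi=\int f(s)w(s)\,ds$ over a half-line, with

$$f'/f=x-(\alpha+\beta)/2+w_a-w_b .$$

For large $\pm\operatorname{Re}x$ the function $f$ vanishes at both ends, so $\varphi_a-\varphi_b=-(x-(\alpha+\beta)/2)\int f$. The right side of (4.2) then equals

$$\int f\,\kappa^{N_1}(w-\beta a+\alpha b)\,ds=\int f\,e^s\,w\,ds=\varphi(x+1).$$

Thus the four integrals solve (4.2).

Apart from the factor $e^{\mu x}$ in $I^a_\pm$, each is a Laplace transform $\int_0^\infty e^{\mp xt}t^{\gamma-1}h(t)\,dt$ with $\gamma=-\beta$ or $\gamma=-\alpha$. Here $h$ is smooth on $[0,\infty)$, and its derivatives grow at most exponentially. Write $h=e^{-t}h_0+t^Mh_1$, with $h_0$ a polynomial, $h_1$ smooth and $M$ large. The first term gives gamma functions, and the second can be integrated by parts.

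This continues the integral to all noninteger $\gamma$. It also shows that the integral equals $\Gamma(\gamma)(\pm x)^{-\gamma}(h(0)+O(1/x))$ for large $\pm\operatorname{Re}x$, uniformly in $\operatorname{Im}x$. So for all noninteger $\alpha,\beta$ we obtain solutions of (4.2), continued meromorphically in $x$ by that equation, with

$$\begin{aligned}
I^a_\pm&=\mp\,\Gamma(1-\beta)\,\sigma(\mu)^{-\alpha}\,e^{\mu x}(\pm x)^\beta\,\bigl(a+O(1/x)\bigr),\\
I^b_\pm&=\pm\,\Gamma(1-\alpha)\,\sigma(\mu)^{-\beta}\,(\pm x)^\alpha\,\bigl(b+O(1/x)\bigr).
\end{aligned}\tag{4.4}$$

Next let $-1/2<\operatorname{Re}\alpha,\operatorname{Re}\beta<0$, and take $x$ in the strip where all four integrals converge. Apply Cauchy's theorem to

$$e^{sx}\sigma(s)^{-\alpha}\sigma(\mu-s)^{-\beta}w(s)\qquad\text{in}\quad 0<\operatorname{Im}s<\operatorname{Im}\mu,$$

and to

$$e^{sx}\sigma(s)^{-\alpha}\sigma(s-\mu)^{-\beta}w(s)\qquad\text{in}\quad \operatorname{Im}\mu<\operatorname{Im}s<2\pi .$$

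For real $t$, the boundary value $\sigma(t+i0)=\sigma(2\pi i-t-i0)$ has argument $-\frac\pi2\operatorname{sign}t$. With $P=e^{\pi i\alpha/2}$, $Q=e^{\pi i\beta/2}$ and $\zeta=e^{2\pi ix}$, we get

$$P^{-1}I^b_++PI^b_-=QI^a_++Q^{-1}I^a_-,\qquad Q^{-1}I^a_++QI^a_-=\zeta\,(PI^b_++P^{-1}I^b_-).$$

Put $d=(PQ)^{-1}-\zeta PQ$ and solve for $I_+$:

$$\begin{aligned}
-d\,I^a_+&=(QP^{-1}-\zeta PQ^{-1})\,I^a_-+\zeta(P^2-P^{-2})\,I^b_-,\\
-d\,I^b_+&=(PQ^{-1}-\zeta QP^{-1})\,I^b_-+(Q^2-Q^{-2})\,I^a_- .
\end{aligned}\tag{4.5}$$

By analytic continuation, (4.5) holds for all noninteger $\alpha,\beta$.

Return to the original $\alpha,\beta$. They are the eigenvalues of $\Omega^0/p$ on $b$ and $a$ respectively. The eigenvalue of $(F_1E_1+F_2E_2)/p$ on $a$, minus its eigenvalue on $b$, is $\alpha-\beta$. Comparing (4.4) with (3.1) and using Lemma 3.4, we find

$$\Psi_\pm a=\mp\,\chi\,I^a_\pm/\Gamma(1-\beta),\qquad \Psi_\pm b=\pm\,\chi\,I^b_\pm/\Gamma(1-\alpha),$$

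with one scalar factor $\chi$ in all four formulae. For $V_1$ we have $G_1=\pi/(p\sin(\pi/p))$. For $V_2$ we have $G_\ell=G_{\ell-1}\Gamma(1-\beta)\Gamma(1+\alpha)$. Since $\Gamma(1+\alpha)\Gamma(1-\alpha)=\pi\alpha/\sin\pi\alpha$, it follows that

$$C_\pm(F_qv\otimes F_q^{\ell-1}v)=\mp\,\chi'\,I^a_\pm/[\ell],\qquad C_\pm(v\otimes F_q^\ell v)=\pm\,\chi'\,I^b_\pm,$$

with another common factor $\chi'$. Substituting this into (4.5), with $P=q^{\ell/2}$ and $Q=q^{\Lambda-(\ell-1)/2}$, gives the proposition. $\square$

## 5. The general case

*Proof of Lemma 2.7.* Put $J_{ij}=(E_iF_j-F_iE_j)/2$. The commutator of (2.1) with $E_1+E_2$ gives

$$R_{12}(x)\,(xN_1+J_{12})=(xN_1+J_{21})\,R_{12}(x).\tag{5.1}$$

For an ordering $\prec$ of the factors, define $A^\prec$ as in (2.6), with $i\prec j$ in place of $i<j$. Then

$$pA^\prec=\sum_mz_mN_m+\sum_{i\prec j}J_{ij}-\frac12\coth\frac\mu2\,\Bigl(\sum_mF_m\Bigr)\Bigl(\sum_mE_m\Bigr).$$

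Suppose that $i$ immediately precedes $j$. By (5.1) and $\mathfrak{sl}_2$-invariance, $R_{ij}(z_i-z_j)$ intertwines $A^\prec$ with the operator for the ordering in which $i$ and $j$ are exchanged.

Now read $K_m$ from right to left. The first group of $R$-matrices moves $m$ to the last place. Conjugation by $\kappa^{N_m}$ turns $E_jF_m+\kappa F_jE_m$ into $E_mF_j+\kappa F_mE_j$, and so moves $m$ to the first place. The derivative $\partial_\mu\kappa^{N_m}=N_m\kappa^{N_m}$ replaces $u_m$ by $u_m+1$. The second group of $R$-matrices returns $m$ to its original place. $\square$

*Proof of Lemma 3.4.* The matrix $T=\Psi^{-1}\Psi'$ is periodic. It is holomorphic on a tube of width two, and hence entire. Moreover, $D_\tau TD_\tau^{-1}\to1$ uniformly on the tubes.

Fix one tube on which this matrix is bounded. Compute the Fourier coefficient of $e^{2\pi i\nu\cdot u}$ in the entry $T_{kl}$ by integrating over a unit cube with $\operatorname{Im}u=y$. Its modulus is at most

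$$\mathrm{const}\,(1+|y|)^{\mathrm{const}}\exp\Bigl(\bigl(2\pi\nu+(k-l)\operatorname{Im}\mu\bigr)\cdot y\Bigr)$$

for every $y\in\mathbb R^n$. So the coefficient vanishes unless $2\pi\nu+(k-l)\operatorname{Im}\mu=0$, that is, unless $\nu=0$ and $k=l$.

Thus $T$ is constant and commutes with $N_1,\dots,N_n$. It therefore commutes with $D_\tau$, and $T=D_\tau TD_\tau^{-1}\to1$. The argument is the same for a direct sum. $\square$

*Proof of Theorem 3.2.* Write $g=g_\tau$ and $D=D_\tau$, and let $D_l$ be the eigenvalue of $D$ on $v_l$. We use the norm $\|y\|=\sum_k|y_k|$ on $V$. Fix $\delta\in(0,\pi)$, and let $\Sigma_\delta$ be the strip $\delta<\operatorname{Im}\mu<2\pi-\delta$. The operator $B(\mu)$ is bounded on $\Sigma_\delta$.

The hyperplanes $\xi\cdot(k-l)=0$, $k\ne l$, cut the cone $\{\xi\in\mathbb R^n\mid g(\xi)>0\}$ into finitely many open convex cones, which we call chambers. Fix a chamber $\mathcal C$. Let $\mathcal C_W$ be the set of $u\in\mathbb C^n$ such that the closed cube of radius $W$ about $\operatorname{Re}u$ lies in $\mathcal C$. On this set

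$$g(u)\ge W,\qquad |\operatorname{Re}u\cdot(k-l)|\ge W\quad\text{for }k\ne l .$$

We take $W$ large. In Steps 1–3 the constants implied by $O(\cdot)$ do not depend on $u$ or $W$.

*Step 1: solutions of the dynamical equation.* Fix $l$ and $u\in\mathcal C_W$. Let $y(\mu)$ be a $V$-valued function with $y_l=1$. The function

$$\varphi^l(u,\mu)=D_l(u,\mu)\,\exp\Bigl(\int_{\pi i}^\mu\bigl(B(y-v_l)\bigr)_l\,d\mu\Bigr)\,y(\mu)\tag{5.2}$$

solves (2.6) if and only if

$$\partial_\mu y_k=\lambda_ky_k+\Phi(y)_k\quad(k\ne l),\qquad\text{where}\quad\lambda_k=u\cdot(k-l),\quad\Phi(y)=By-(By)_l\,y .$$

Let $\varepsilon_k$ be the sign of $\operatorname{Re}\lambda_k$. For bounded $y$, these equations follow from

$$y_k(\mu)=-\varepsilon_k\int_0^\infty e^{-\varepsilon_k\lambda_kt}\;\Phi(y)_k(\mu+\varepsilon_kt)\,dt,\qquad k\ne l.\tag{5.3}$$

Consider the holomorphic functions $y$ on $\Sigma_\delta$ with $y_l=1$ and $\sup\|y-v_l\|\le1/2$. On this ball $\Phi$ is bounded and Lipschitz, and the kernels in (5.3) have $L^1$ norm at most $1/W$. So for large $W$ the right side of (5.3) is a contraction of the ball. Its fixed point $y=y^l$ is holomorphic in $u$, being the uniform limit of the iterates of $v_l$.

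The coordinate $\Phi(v_l)_k$ vanishes unless $k-l=e_i-e_j$ for some $i\ne j$, and in that case $|\operatorname{Re}\lambda_k|\ge g$. Hence the first iterate is $v_l+O(1/g)$, and so

$$y^l=v_l+O(1/g).\tag{5.4}$$

The matrix with columns $y^l$ is within $1/2$ of the identity. In particular, the functions $\varphi^l$ form a basis of solutions of (2.6).

*Step 2: the qKZ operators are diagonal in this basis.* Let $u$ and $u+e_m$ lie in $\mathcal C_W$. By Lemma 2.7, $K_m(u)\varphi^l(u)$ is a combination of the $\varphi^k(u+e_m)$, with coefficients independent of $\mu$. On the line $\mu=\pi i+t$, as $t\to\pm\infty$,

$$\log\|K_m(u)\varphi^l(u)\|\le t\operatorname{Re}u\cdot l+O(|t|),\qquad \log\|\varphi^k(u+e_m)\|=t\operatorname{Re}u\cdot k+O(|t|).$$

Since the matrix $(y^k)$ is within $1/2$ of the identity, each term of the combination has norm at most a constant times the norm of the sum. For large $W$, one of the two signs of $t$ therefore excludes any given $k\ne l$. Thus

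$$K_m(u)\,\varphi^l(u)=c_m(u)\,\varphi^l(u+e_m).\tag{5.5}$$

*Step 3: normalization.* Take the $l$-th coordinate of (5.5) at $\mu=\pi i$:

$$c_m(u)=\bigl(K_m(u)\,y^l\bigr)_l\;D_l(u)/D_l(u+e_m).$$

The off-diagonal entries of $K_m$ are $O(1/g)$, so by (5.4) we have $(K_my^l)_l=(K_m)_{ll}+O(g^{-2})$. By (2.2) and (3.1), the diagonal part of $K_m(u)$ and the operator $D(u+e_m)D(u)^{-1}$ both equal

$$\kappa^{N_m}\Bigl(1+\sum_{j\ne m}\frac{\Omega^0_{mj}}{p\,(u_m-u_j)}\Bigr)+O(g^{-2}).$$

Hence $c_m=1+O(g^{-2})$.

Choose $\rho\in\mathbb Z^n_{>0}\cap\mathcal C$. This is possible because $\mathcal C$ is invariant under translation by $(1,\dots,1)$. After enlarging $W$, iteration of (5.5) gives $K_\rho(u)\varphi^l(u)=c_\rho(u)\varphi^l(u+\rho)$ on $\mathcal C_W$, with $c_\rho=1+O(g^{-2})$. Since $g(u+r\rho)\ge g(u)+r$, the product

$$f(u)=\prod_{r\ge0}c_\rho(u+r\rho)$$

converges, and $f=1+O(1/g)$. Flatness gives $c_\rho(u+e_m)c_m(u)=c_m(u+\rho)c_\rho(u)$, and so $f(u+e_m)\,c_m(u)=f(u)$.

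Therefore $\varphi^l/f$ solves both (2.4) and (2.6). Let $\Psi^{\mathcal C}$ be the matrix with these columns. By (5.2) and (5.4), $Y=\Psi^{\mathcal C}D^{-1}$ satisfies (3.3) on $\mathcal C_W$, for $\mu$ in compact subsets of $\Sigma_\delta$.

*Step 4: continuation and comparison of chambers.* Equation (2.6) continues $\Psi^{\mathcal C}$ to all $\mu\in\Sigma$. The formula $\Psi^{\mathcal C}(u)=K_{r\rho}(u)^{-1}\Psi^{\mathcal C}(u+r\rho)$, with $r$ large, continues it meromorphically to all $u$. Both equations persist. The formula also shows that $\Psi^{\mathcal C}$ is holomorphic and invertible outside the hyperplanes listed in the theorem.

We have

$$Y(u)=K_m(u)^{-1}\,Y(u+e_m)\,D(u+e_m)D(u)^{-1},$$

and the outer factors are $\kappa^{-N_m}+O(1/g)$ and $\kappa^{N_m}+O(1/g)$. So estimate (3.3) survives a bounded number of steps. A fixed multiple of $\rho$ carries every $u$ with $\operatorname{Re}u$ in the unit cubical neighbourhood of $\mathcal C$ into $\mathcal C_W$. Hence (3.3) holds for all such $u$ with $g(u)$ large.

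Suppose that two chambers have a common wall inside the cone $g>0$, and let $\xi$ be a point of that wall with $g(\xi)>0$. Lemma 3.4 with $\xi^s=s\xi$ shows that the two solutions agree for a dense set of $\mu\in\Sigma_\delta$, and hence for all $\mu$. Any two chambers are joined by a chain of such walls. So all chambers give the same function $\Psi_\tau$, and it satisfies (3.3) in the whole zone. By Lemma 3.4 again, $\Psi_\tau$ is independent of $\delta$ and is unique. $\square$

*Proof of Theorem 3.5.* Let $T=\Psi_{\tau'}^{-1}\Psi_\tau$. Let $\Psi_\pm$ and $D_\pm$ refer to $V_i\otimes V_j$ and act on $V$ in the factors $i,j$. Choose $\rho\in\mathbb Z^n$ with

$$\rho_{\tau_1}>\dots>\rho_{\tau_m}=0=\rho_{\tau_{m+1}}>\dots>\rho_{\tau_n},$$

and such that $\rho\cdot(k-l)=0$ only if $k_r=l_r$ for all $r\ne i,j$. Let $s\to+\infty$ through the integers. We have

$$D_\tau(u+s\rho)=D_+(u)M_s(u),\qquad D_{\tau'}(u+s\rho)=D_-(u)M_s(u).$$

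Here $M_s$ is the same diagonal operator in both formulae, the product of the remaining factors of (3.1). Put

$$X^+_s(u)=\Psi_\tau(u+s\rho)M_s(u)^{-1},\qquad X^-_s(u)=\Psi_{\tau'}(u+s\rho)M_s(u)^{-1}.$$

Fix $\mu$ with $\operatorname{Im}\mu\notin\pi\mathbb Q$, and fix the coordinates $u_r$, $r\ne i,j$. We claim that $X_s^\pm\to\Psi_\pm$ for generic $u_i,u_j$. For $r=i,j$,

$$X^\pm_s(u+e_r)=K_r(u+s\rho)\,X^\pm_s(u)\,M_s(u)M_s(u+e_r)^{-1}.\tag{5.6}$$

As $s\to\infty$, the product $M_s(u)M_s(u+e_r)^{-1}$ tends to $1$. By (2.2), $K_r(u+s\rho)$ tends to the corresponding qKZ operator of $V_i\otimes V_j$.

By (3.3), the functions $X_s^+=Y_\tau(u+s\rho)D_+(u)$ are eventually bounded on every compact subset of a tube $\operatorname{Re}(u_i-u_j)>g_0$. By Montel's theorem they form a normal family there. Any limit $X$ solves the qKZ equation of $V_i\otimes V_j$, which continues it meromorphically to $\mathbb C^2$. It also satisfies $XD_+^{-1}=1+O(1/\operatorname{Re}(u_i-u_j))$. So $X=\Psi_+$ by Lemma 3.4. Thus $X_s^+\to\Psi_+$ on the tube, and by (5.6) at every generic point. The same argument applies to $X_s^-$, and the claim follows.

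Since $T$ is periodic, for generic $u$ we obtain

$$M_s\,T\,M_s^{-1}=(X_s^-)^{-1}X_s^+\ \longrightarrow\ \Psi_-^{-1}\Psi_+ .\tag{5.7}$$

The $(k,l)$ entry on the left is $T_{kl}$ times the ratio of the eigenvalues of $M_s$ on $v_k$ and $v_l$.

If $\rho\cdot(k-l)\ne0$, this ratio has modulus $\exp\bigl(s\operatorname{Re}\mu\;\rho\cdot(k-l)+O(\log s)\bigr)$. As $T$ does not depend on $\mu$, we may choose the sign of $\operatorname{Re}\mu$ so that the ratio tends to infinity. Then (5.7) forces $T_{kl}=0$. The corresponding entry of $\Psi_-^{-1}\Psi_+$ is zero as well.

If $\rho\cdot(k-l)=0$, then $k_r=l_r$ for $r\ne i,j$, and $k_i+k_j=l_i+l_j$. The operator $\Omega^0_{ir}+\Omega^0_{jr}$ depends only on $N_i+N_j$ and $N_r$. So the ratio is a product of fixed powers of $(u_i-u_r-s\rho_r)/(u_j-u_r-s\rho_r)$, and it tends to $1$. Now (5.7) gives $T_{kl}=(\Psi_-^{-1}\Psi_+)_{kl}$. $\square$

*Proof of Theorem 3.6.* The matrix $C_\tau$ is a generically invertible solution of (2.4). So a function $\Psi$ solves (2.4) if and only if $C_\tau^{-1}\Psi$ is periodic, which is a). Claim b) restates (3.3).

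For $i<j$, let $S_{ij}$ be the operator $C_-^{-1}C_+(u_i,u_j)$ of the product $V_i\otimes V_j$. Since $G$ acts factor by factor, Theorem 3.5 says that $C_\tau=C_{\tau'}S_{ij}$. In view of (2.10), claim c) reduces to the equality

$$S_{12}=R^q(\zeta),\qquad\zeta=\zeta_1/\zeta_2,$$

for two Verma modules $V_1,V_2$, in degrees at most $\ell$.

Let $V_0$ be the two-dimensional module, and consider the qKZ equation for $V_0\otimes V_1\otimes V_2$. There are two ways to pass from the zone $(0,1,2)$ to the zone $(2,1,0)$ by three transpositions. Comparing them gives the Yang–Baxter equation

$$S_{12}\,S_{02}\,S_{01}=S_{01}\,S_{02}\,S_{12}.\tag{5.8}$$

Proposition 4.1 gives $S_{01}$ and $S_{02}$ as $2\times2$ matrices, with parameters $\eta_1=q\zeta_0/\zeta_1$ and $\eta_2=\zeta\eta_1$. Up to one common nonzero scalar factor, the upper right entries of $S_{02}S_{01}$ and $S_{01}S_{02}$ are, respectively,

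$$(F_q\otimes q^{-H}+\zeta q^H\otimes F_q)-\eta_2\,(F_q\otimes q^H+q^{-H}\otimes F_q)$$

and

$$(F_q\otimes q^H+\zeta q^{-H}\otimes F_q)-\eta_2\,(F_q\otimes q^{-H}+q^H\otimes F_q).$$

The operator $S_{12}$ does not depend on $u_0$. So in the upper right entry of (5.8) we may compare the terms of degrees one and zero in $\eta_2$. This gives exactly the two relations (2.9) for $S_{12}$. In degree zero $\Psi_\pm=1$, so $S_{12}$ fixes $v\otimes v$. Hence $S_{12}=R^q(\zeta)$. $\square$
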